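# Even-Odd Correlation Functions of Interacting Lattice Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the atom-number parity recorded by a quantum gas microscope when the atoms are repulsive bosons. Closed formulas for its correlations are known for the ideal gas. We derive an exact representation, valid for every repulsion strength and temperature on any lattice with unfrustrated hopping, and obtain three sharp bounds from it. The mean parity of a region never exceeds the purity of that region in magnitude. The two-site parity correlation never exceeds the square of the one-body density matrix in magnitude. The ideal gas determinant formula, evaluated with the interacting one-body density matrix, is in error by at most twice the two-body violation of Wick's theorem. Parity images of a single sample therefore bound both its Rényi entropy and its phase coherence.

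## I. Introduction

A quantum gas microscope [1] reports one bit for each site of an optical lattice. Atoms are lost in pairs during imaging, so a site is bright only if it held an odd number of them. With $\sigma_x=(-1)^{n_x}$ and $P_x=(1-\sigma_x)/2$, the images give

$$D_{xy}=\langle P_xP_y\rangle-\langle P_x\rangle\langle P_y\rangle . \tag{1}$$

They also give the mean of $\sigma_S=\prod_{x\in S}\sigma_x$ for any set of sites $S$.

Kapit and Mueller [2] found $\langle\sigma_x\rangle$ and $D_{xy}$ in closed form for the ideal Bose gas. In the normal phase they showed that $D_{xy}$ is smaller than the squared one-body density matrix and decays at the same rate. Their formulas are instances of a determinant formula for Gaussian states [3].

With interactions, parity correlations have been measured [4] and used as order parameters [5]. They have been studied by strong coupling and $1/Z$ expansions, by numerics, and through effective height and gauge models [2,5–7]. Rigorous clustering theorems are available at high temperature or weak hopping [8]. We know of no earlier counterpart of the ideal gas results that holds at arbitrary coupling.

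Here we provide one for the Bose-Hubbard model on any finite set of sites,

$$H=\sum_{x,y}\epsilon_{xy}a_x^\dagger a_y+\sum_x\Big[\frac{U_x}{2}n_x(n_x-1)-h_x(a_x+a_x^\dagger)\Big],\qquad \epsilon_{xy}=-t_{xy}-\mu_x\delta_{xy}. \tag{2}$$

We assume $t_{xy}=t_{yx}\ge0$, $t_{xx}=0$, $U_x\ge0$ and $h_x\ge0$. The source $h$ fixes the phase of a condensate and may be zero. The $\mu_x$ are arbitrary, so traps and disorder are included exactly. We consider two kinds of state $\rho$:

1. The Gibbs state $e^{-\beta H}/Z$, where either all $U_x>0$ or $\epsilon$ is positive definite. All moments of the atom number are then finite.
2. The ground state at any fixed atom number, for $h=0$ on a connected lattice.

Let $\rho_S$ be the reduced state on $S$, and let $G_{xy}=\langle a_x^\dagger a_y\rangle$ and $F_{xy}=\langle a_xa_y\rangle$. Both are real, and $F=0$ when $h=0$. We prove that, for every $S$ and all $x\ne y$,

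$$|\langle\sigma_S\rangle|\le \operatorname{Tr}\rho_S^2, \tag{3}$$

$$|D_{xy}|\le G_{xy}^2-F_{xy}^2 . \tag{4}$$

For $h=0$, with $G_S$ the restriction of $G$ to $S$, we also prove

$$\Big|\langle\sigma_S\rangle-\frac1{\det(1+2G_S)}\Big|\le2\Delta_S,\qquad
\Delta_S=\sum_{x,y,v\in S}\big[G_{xy}G_{vv}+G_{xv}G_{vy}-\langle a_x^\dagger a_v^\dagger a_va_y\rangle\big]. \tag{5}$$

No constant in these bounds depends on the coupling, the temperature or the lattice, and none can be improved. For the ideal Gibbs state with $h=0$, Eqs. (3) and (5) are equalities, and (5) is the normal-phase result of Ref. [2].

Purity is usually measured by interfering two copies of a sample [9], whereas Eq. (3) needs only ordinary images of one. Relations between number statistics and entanglement are known for free fermions and in critical one-dimensional theories [10].

Our method draws on Ginibre's duplication of variables, which Miyao has adapted to lattice bosons [11]. It also draws on the loop representations of quantum spin systems [12] and on switching arguments for XY models [13]. Equations (4) and (5) are relatives of Lebowitz's inequality and of Newman's four-point criterion for Gaussianity [14]. For hard-core bosons at the particle-hole symmetric point, the lower bound on $D_{xy}$ in (4) follows from known XY inequalities [15].

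Section II derives the representation and the three bounds. Section III applies them at large $U$. Section IV shows where they fail.

## II. Bosons: ideal and interacting

### A. The ideal gas

At $U=0$ the Gibbs state is a Gaussian mixture of coherent states $|\phi\rangle$, with mean $\alpha=\epsilon^{-1}h$ and covariance $\bar G=(e^{\beta\epsilon}-1)^{-1}$. A coherent state has $\langle\sigma_S\rangle=\exp(-2\sum_{x\in S}|\phi_x|^2)$. The Gaussian integral gives the known formula [3]

$$\langle\sigma_S\rangle=\frac{\exp\big[-2\alpha_S^{T}(1+2\bar G_S)^{-1}\alpha_S\big]}{\det(1+2\bar G_S)} . \tag{6}$$

For one or two sites, with $\alpha_x^2$ equal to the condensate density, these are the expressions of Ref. [2].

### B. Diagrams for two copies of the lattice

Take two independent copies of the system, with operators $a_x=a_{x+}$ and $b_x=a_{x-}$. We call the label $c=\pm$ the color, and we set $s_x=n_{x+}+n_{x-}$. The Hamiltonian of the pair is $H_2=\mathcal D-\mathcal K$, where

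$$\begin{aligned}
\mathcal D&=\sum_x\Big[\frac{U_x}{2}s_x(s_x-1)-\mu_xs_x\Big],\\
\mathcal K&=\sum_{x,y,c}t_{xy}a_{xc}^\dagger a_{yc}+\sum_{x,c}h_x(a_{xc}+a_{xc}^\dagger)+\sum_xU_x\,n_{x+}n_{x-}.
\end{aligned} \tag{7}$$

The operator $\mathcal D$ does not depend on color. Because the interaction is repulsive, every coefficient in $\mathcal K$ is nonnegative.

At given totals $s=(s_x)$, assign $s_x$ *slots* to site $x$, each carrying a space $\mathbb C^2$ with basis $|\pm\rangle$. The two-copy states with these totals are the tensors that are symmetric under permutations of the slots at each site. On such tensors, $a_{xc}$ is $\sqrt{s_x}$ times the map that deletes the last slot at $x$ if it has color $c$. We extend all two-copy operators by zero on the orthogonal complement of the symmetric tensors.

A *wiring* from $s$ to $s'$ is a collection of disjoint pairs, drawn from the incoming slots (those of $s$) and the outgoing slots (those of $s'$). It imposes these rules:

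- An incoming slot paired with an outgoing slot must have the same color.
- Two paired incoming slots, or two paired outgoing slots, must have opposite colors.
- Unpaired slots are unconstrained.

The matrix element of a wiring between two colorings is 1 if the rules hold and 0 otherwise. Draw each pair as a line, with imaginary time running upward. The rules then say that

$$\eta=(\text{color})\times(\text{direction of travel})$$

is constant along each line, where upward counts as $+1$ and downward as $-1$.

Call an operator *positively wired* if each of its blocks $s\to s'$ is a nonnegative combination of wirings. This property is preserved by sums and adjoints. It is also preserved by entrywise limits, because each block ranges over a finitely generated, hence closed, cone.

It is preserved by products as well. Stacking two wirings joins their lines, and $\eta$ stays constant along the joined lines. A line with two external ends imposes the rule above. A line with one external end imposes nothing. A line with no external end has two colorings and contributes a factor 2. The product is therefore a wiring times a power of 2.

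The symmetrizer is an average of permutations, so it is positively wired. So is its product with any nonnegative function of $s$. Up to such factors, the terms of $\mathcal K$ are built from wirings:

- $\sum_ca_{xc}^\dagger a_{yc}$ moves a slot from $y$ to $x$.
- $\sum_ca_{xc}$ deletes an unpaired slot.
- $a_xb_x=\frac12\sum_ca_{xc}a_{x,-c}$ deletes two slots that are paired with each other, and $n_{x+}n_{x-}=(a_xb_x)^\dagger(a_xb_x)$.

Every term of the Dyson series of $e^{-\beta H_2}$ in powers of $\mathcal K$ is thus positively wired. All terms have nonnegative matrix elements. The series converges entrywise to $e^{-\beta H_2}$, as one sees by cutting off the total atom number and removing the cutoff by monotone convergence. Hence $\rho\otimes\rho$ is positively wired for a Gibbs state.

For a ground state with $N$ atoms, use the vector

$$|\Phi\rangle=\frac1{N!}\Big(\sum_xa_x^\dagger b_x^\dagger\Big)^N|0\rangle=\sum_{|n|=N}|n,n\rangle ,$$

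where $|n|=\sum_xn_x$. The operator $|\Phi\rangle\langle\Phi|$ is positively wired. In a real eigenbasis of $H$ in the $N$-atom sector,

$$e^{-\tau H_2}|\Phi\rangle=\sum_je^{-2\tau E_j}|\psi_j\rangle|\psi_j\rangle .$$

The ground state is unique by the Perron-Frobenius theorem. Therefore $\rho\otimes\rho$ is the limit of $e^{4\tau E_0}e^{-\tau H_2}|\Phi\rangle\langle\Phi|e^{-\tau H_2}$ as $\tau\to\infty$, and it is again positively wired.

### C. Loops

The observables we need preserve every $s_x$ and commute with the symmetrizer. Only the diagonal blocks of $\rho\otimes\rho$ then matter. Write them as sums of wirings $W$ with weights $\lambda_W\ge0$.

Taking a trace joins each outgoing slot to the corresponding incoming slot. The lines form closed loops, together with open chains if $h\ne0$. We call both kinds loops, and orient each one. A loop $\gamma$ has exactly two colorings, labeled by the value $\xi_\gamma=\pm1$ of $\eta$. Hence $\operatorname{Tr}W=2^{\#\text{loops}}$, and the numbers $\lambda_W2^{\#\text{loops}}$ are probabilities. We write $\mathbb P$ and $\mathbb E$ for this distribution.

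Suppose $\gamma$ passes upward through $p_{\gamma x}$ of the slots at $x$ and downward through $q_{\gamma x}$ of them. Set $m_{\gamma x}=p_{\gamma x}+q_{\gamma x}$. For a set $S$, let $p_\gamma(S)$, $q_\gamma(S)$ and $m_\gamma(S)$ be the sums over $x\in S$. Two rules evaluate our observables.

**Occupation numbers.** Given the loops, the $\xi_\gamma$ are independent fair signs. The two copies have occupations $n(\xi)$ and $n(-\xi)$, where

$$n_x(\xi)=\tfrac12\sum_\gamma\big[m_{\gamma x}+\xi_\gamma(p_{\gamma x}-q_{\gamma x})\big]. \tag{8}$$

**Color flips.** Let $Y$ be the Pauli matrix with $Y|c\rangle=ic|{-c}\rangle$. For any set $I$ of slots,

$$\operatorname{Tr}\Big(W\prod_{j\in I}Y_j\Big)=2^{\#\text{loops}}\;\mathbf 1\{\text{every loop contains an even number of slots of }I\}. \tag{9}$$

To see this, follow a loop through an insertion of $Y$. In either direction of travel, the insertion reverses $\eta$ and contributes $i$ times the previous value of $\eta$. Two successive insertions give $(i\eta)(-i\eta)=1$. With an even number of insertions, both colorings therefore contribute 1. With an odd number, a closed loop has no consistent coloring, and the two colorings of an open chain cancel.

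### D. Parity expectation value of a region

Let $\mathcal E_S$ be the event that $m_\gamma(S)$ is even for every loop. By (8), averaging $\sigma_S$ over the signs $\xi$ gives

$$\prod_\gamma\tfrac12\big[(-1)^{p_\gamma(S)}+(-1)^{q_\gamma(S)}\big].$$

This product vanishes outside $\mathcal E_S$. On $\mathcal E_S$ it equals $\chi_S=(-1)^{\sum_\gamma q_\gamma(S)}$. We obtain the exact formula

$$\langle\sigma_S\rangle=\mathbb E\big[\chi_S\,\mathbf 1_{\mathcal E_S}\big]. \tag{10}$$

Next let $Y_S$ be the product of $Y$ over all slots in $S$. By (9), $\langle Y_S\rangle=\mathbb P(\mathcal E_S)$. This operator replaces $a^\dagger$ by $ib^\dagger$ and $b^\dagger$ by $-ia^\dagger$ on $S$. For occupation configurations $n,n'$ on $S$ it therefore acts as

$$Y_S|n,n'\rangle=i^{|n|-|n'|}|n',n\rangle .$$

It follows that

$$\mathbb P(\mathcal E_S)=\sum_{n,n'}i^{|n|-|n'|}\,|\rho_S(n,n')|^2\le\operatorname{Tr}\rho_S^2 . \tag{11}$$

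Equations (10) and (11) prove (3).

When $h=0$, $\rho_S$ conserves the atom number in $S$, and (11) is an equality. The purity is then the probability that every loop visits $S$ an even number of times. The parity is the same probability weighted with a sign.

In the ideal Gibbs state no line ever turns around, so we may take all $q_{\gamma x}=0$ and $\chi_S=1$. The ideal gas formula (6) is thus exactly $\mathbb P(\mathcal E_S)$, with or without a condensate.

### E. Two-site correlation function

We treat two disjoint regions $A$ and $B$ at once. Let $P_A=(1-\sigma_A)/2$, let $D_{AB}$ be the covariance of $P_A$ and $P_B$, and let $s_A=\sum_{x\in A}s_x$. Primes refer to the second copy. Since $\sigma_A'=(-1)^{s_A}\sigma_A$,

$$D_{AB}=\tfrac18\big\langle(\sigma_A-\sigma_A')(\sigma_B-\sigma_B')\big\rangle=\tfrac12\big\langle\sigma_A\sigma_B\,\mathbf 1\{s_A,s_B\text{ odd}\}\big\rangle .$$

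Let $\mathcal O$ be the event that $\mathcal E_{A\cup B}$ holds and $s_A$ is odd. On this event $s_B$ is odd too. The argument leading to (10) gives

$$D_{AB}=\tfrac12\mathbb E\big[\chi_{A\cup B}\mathbf 1_{\mathcal O}\big],\qquad |D_{AB}|\le Q_{AB}\equiv\tfrac12\mathbb P(\mathcal O). \tag{12}$$

For the ideal Gibbs state, $D_{AB}=Q_{AB}$. For $h=0$ and any $U$, inserting $\mathbf 1\{s_A\text{ odd}\}$ in the calculation of (11) shows that $Q_{AB}=\frac12\|[P_A,\rho_{A\cup B}]\|^2$, in the Hilbert-Schmidt norm.

To bound $Q_{AB}$, sum $Y$ over the slots at one site. The result is $J_x=i(b_x^\dagger a_x-a_x^\dagger b_x)$. By (9), $\langle J_xJ_y\rangle$ is the mean number of ordered pairs of slots, one at $x$ and one at $y$, that lie on the same loop. We can also evaluate it directly, since the copies are independent. Equating the two expressions gives

$$\tfrac12\,\mathbb E\sum_\gamma m_{\gamma x}m_{\gamma y}=K_{xy},\qquad K_{xy}\equiv G_{xy}(G_{xy}+\delta_{xy})-F_{xy}^2 . \tag{13}$$

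On $\mathcal O$, some loop has odd $m_\gamma(A)$. That loop also has odd $m_\gamma(B)$, so $\sum_\gamma m_\gamma(A)m_\gamma(B)\ge1$. Therefore

$$|D_{AB}|\le Q_{AB}\le\sum_{x\in A,\;y\in B}K_{xy}. \tag{14}$$

For single sites this is (4).

The same matrix $K$ controls every other function of the image. Let $f$ and $g$ be real functions of the occupations that change by at most $L_x$ and $L'_x$ when $n_x$ changes by one. Given the loops, put

$$\varphi(\xi)=f(n(\xi))-f(n(-\xi)),$$

and define $\psi$ from $g$ in the same way. Both have mean zero, and the covariance of $f$ and $g$ is $\frac12\mathbb E[\varphi\psi]$.

Reveal the signs $\xi_\gamma$ one at a time. By (8), flipping $\xi_\gamma$ changes $\varphi$ by at most $2\sum_xL_xm_{\gamma x}$. The corresponding martingale increment is at most half of this, and likewise for $\psi$. Increments at different steps are orthogonal, so (13) gives

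$$|\langle fg\rangle-\langle f\rangle\langle g\rangle|\le\sum_{x,y}L_xL'_yK_{xy}. \tag{15}$$

### F. Normal and Bose condensed phases

For $h=0$ the matrix elements of $\rho$ are nonnegative, and (4) reads

$$G_{xy}\ge\sqrt{|D_{xy}|}.$$

Parity correlations thus certify phase coherence. Wherever $G$ decays exponentially, $D$ decays at least twice as fast.

This becomes explicit for Gibbs states with $h=0$ and $\epsilon$ positive definite, which is the noncondensed range of Ref. [2]. There the ideal gas dominates the interacting one [16]. We recall the short argument. Since $[a_y,H]=(\epsilon a)_y+U_yn_ya_y$,

$$\frac{d}{d\tau}\sum_v(e^{-\tau\epsilon})_{yv}\,e^{-\tau H}a_ve^{-(\beta-\tau)H}=\sum_v(e^{-\tau\epsilon})_{yv}\,e^{-\tau H}U_vn_va_ve^{-(\beta-\tau)H}.$$

The right side has nonnegative matrix elements. Integrate over $0\le\tau\le\beta$, multiply by $a_x^\dagger$, and take the trace. This gives $G\le(1+G)e^{-\beta\epsilon}$ entrywise. Iterating gives $G\le\bar G$. Hence, for every $U\ge0$ and every temperature,

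$$|D_{xy}|\le\big[(e^{\beta\epsilon}-1)^{-1}\big]_{xy}^2 . \tag{16}$$

As an example, take a box in $\mathbb Z^d$ with nearest neighbor hopping $t$ and uniform $\mu<-2dt$. Choose $\kappa>0$ such that

$$\delta=-\mu-2t(\cosh\kappa+d-1)>0 .$$

Conjugating $\epsilon$ with $e^{\pm\kappa x_1}$ and bounding row sums gives $(e^{-\tau\epsilon})_{xy}\le e^{-\tau\delta-\kappa|x_1-y_1|}$. Summing $\bar G=\sum_{j\ge1}e^{-j\beta\epsilon}$, we find

$$|D_{xy}|\le\frac{e^{-2\kappa|x_1-y_1|}}{(e^{\beta\delta}-1)^2}.$$

In a condensate $G_{xy}$ does not decay, and the subtraction of $F_{xy}^2$ in (4) becomes essential. For the ideal condensate,

$$K_{xy}=\bar G_{xy}^2+2\alpha_x\alpha_y\bar G_{xy}\qquad(x\neq y),$$

which is exactly its density correlation. For any $U$, the bound factors as $(G_{xy}+F_{xy})(G_{xy}-F_{xy})$. The second factor is the correlation function of the phase quadrature $i(a^\dagger-a)/\sqrt2$, whose mean is zero. At bounded density, parity correlations therefore decay at least as fast as the correlations of this quadrature.

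### G. Error in the ideal gas formula

We now prove (5). Set $h=0$ and $N_S=\sum_{x\in S}n_x$. All matrices in this subsection are indexed by $S$. For $-1\le z\le1$, define

$$u(z)=\langle z^{N_S}\rangle,\qquad G^z_{xy}=\langle a_x^\dagger z^{N_S}a_y\rangle,\qquad \Xi=uG-G^z-(1-z)G^zG . \tag{17}$$

Wick's theorem would give $\Xi=0$. We will bound $\Xi$ for all $z$ by its slope at $z=1$.

Fix $x,y\in S$. The operators $a_{yc'}(\rho\otimes\rho)a_{xc}^\dagger$ form a $2\times2$ matrix in the colors $c',c$. Regard this color index as one extra, *marked*, slot. The resulting operator is positively wired, because $\sum_c|c\rangle\otimes a_{yc}$ only relabels the last slot at $y$, up to the factor $\sqrt{s_y}$.

As in Sec. II C, its diagonal blocks define a positive measure $\nu$ on loop configurations. The expectation $\langle a_{xc}^\dagger Oa_{yc'}\rangle$ is obtained by inserting $|c\rangle\langle c'|$ on the marked slot and $O$ on the others.

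Follow the marked loop upward from the marked slot. It meets the other slots in $S$ in some order $j=1,\dots,m$, with directions $\delta_j=\pm1$. Let $p$ of these be upward and $q$ downward. The remaining loops contribute the factor

$$\Theta=\prod_\gamma\tfrac12\big[z^{p_\gamma(S)}+z^{q_\gamma(S)}\big],\qquad|\Theta|\le1 .$$

Giving the marked slot color $+$ or $-$ yields

$$G^z_{xy}=\tfrac12\nu[\Theta z^p],\qquad uG_{xy}=\langle b_x^\dagger z^{N_S}b_y\rangle=\tfrac12\nu[\Theta z^q].$$

The third term of $\Xi$ involves

$$(G^zG)_{xy}=\sum_{v\in S}\langle a_x^\dagger b_v^\dagger z^{N_S}a_vb_y\rangle .$$

Here the marked slot flips from $-$ to $+$, and one other slot $j$ flips from $+$ to $-$. All loops are closed, so $j$ must lie on the marked loop. For either direction of $j$ there is exactly one coloring of that loop, with $\eta=+1$ before $j$ and $\eta=-1$ after it. Thus

$$(G^zG)_{xy}=\tfrac12\nu\Big[\Theta\sum_jz^{e_j}\Big],$$

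where $e_j$ counts the upward slots before $j$ and the downward slots after $j$.

Let $f_k$ count the upward slots among the first $k$ and the downward slots among the rest. Then $f_0=q$ and $f_m=p$. If $j$ is upward, $(f_{j-1},f_j)=(e_j,e_j+1)$. If $j$ is downward, $(f_{j-1},f_j)=(e_j+1,e_j)$. Telescoping gives

$$z^q-z^p=(1-z)\sum_j\delta_jz^{e_j}.$$

The upward slots therefore cancel in $\Xi$, leaving

$$\Xi_{xy}=-(1-z)\,\nu\Big[\Theta\sum_{j:\,\delta_j=-1}z^{e_j}\Big]. \tag{18}$$

Divide by $1-z$ and let $z\to1$. Comparison with (17) shows that

$$\nu[q]=\langle N_S\rangle G_{xy}+\sum_{v\in S}G_{xv}G_{vy}-\langle a_x^\dagger N_Sa_y\rangle .$$

Summed over $x,y\in S$, the right side is $\Delta_S$. Equation (18) gives $|\Xi_{xy}|\le(1-z)\nu[q]$, and so

$$\sum_{x,y\in S}|\Xi_{xy}|\le(1-z)\Delta_S\qquad(-1\le z\le1).$$

Finally, put $M=[1+(1-z)G_S]^{-1}$ and $g(z)=\det M$. We have $G^z=(uG-\Xi)M$, $u'=\operatorname{Tr}G^z$ and $g'=g\operatorname{Tr}GM$. Hence

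$$(u/g)'=-\operatorname{Tr}(\Xi M)/g .$$

Since $u(1)=g(1)=1$,

$$u(-1)-g(-1)=\int_{-1}^1\frac{g(-1)}{g(z)}\operatorname{Tr}(\Xi M)\,dz .$$

The matrix $G_S$ is positive semidefinite, so $|M_{xy}|\le1$ and $g(-1)\le g(z)$. The integral is therefore at most $\Delta_S\int_{-1}^1(1-z)\,dz=2\Delta_S$ in magnitude. This proves (5).

The parity involves correlations of every order in the density. Yet its departure from the ideal gas form is controlled by the two-body density matrix alone.

## III. Large $U$ Bose-Hubbard model

Take $h=0$. The state $\rho_S$ is block diagonal in $\sigma_S$, and its blocks have traces $(1\pm\langle\sigma_S\rangle)/2$. This gives an elementary upper bound on the purity. Together with (3),

$$|\langle\sigma_S\rangle|\le\operatorname{Tr}\rho_S^2\le\tfrac12\big(1+\langle\sigma_S\rangle^2\big). \tag{19}$$

The window has width $\frac12(1-|\langle\sigma_S\rangle|)^2$, so it is narrow in a Mott insulator. A string order of $0.8$ places the purity between $0.80$ and $0.82$. For an interval in a chain with filling $\bar n$, Rath et al. [6] find

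$$|\langle\sigma_S\rangle|=1-8\bar n(\bar n+1)(t/U)^2+O\big((t/U)^4\big).$$

The width of the window is then of order $(t/U)^4$.

In any dimension, the second Rényi entropy obeys

$$-\ln\operatorname{Tr}\rho_S^2\le-\ln|\langle\sigma_S\rangle| .$$

Thus the perimeter law for parity order discussed in Ref. [6] implies an area law for this entropy whenever it holds.

The window can also detect entanglement at nonzero temperature. If $|\langle\sigma_{A\cup B}\rangle|>\frac12(1+\langle\sigma_A\rangle^2)$, then $A\cup B$ is purer than $A$. This is impossible for a separable state [17].

Simple examples show that the constants in (4) and (5) are optimal:

- One atom on two equivalent sites has $D_{xy}=-1/4$ and $G_{xy}=1/2$, for every $U$. This saturates (4).
- On an open chain in the hard-core limit, the Jordan-Wigner transformation gives $D_{x,x+1}=-G_{x,x+1}^2$ at every filling and temperature. This includes the region between Mott plateaus, where the expansion of Ref. [2] breaks down.
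- The dilute ideal gas has $D_{xy}/G_{xy}^2\to+1$, so the opposite sign is approached as well.
- For one hard-core site with density $n$, the two sides of (5) are $4n^2/(1+2n)$ and $4n^2$. Their ratio tends to one as $n\to0$.

## IV. Spin-1/2 fermions and other exceptions

Equation (3) is not a property of general quantum states. For two spin-1/2 fermions on two sites with strong repulsion, the ground state approaches a spin singlet. Then $\langle\sigma_x\rangle\to-1$, while $\operatorname{Tr}\rho_x^2\to1/2$.

Repulsion is also needed. For two strongly attracting bosons on two sites, the ground state approaches $(|2,0\rangle+|0,2\rangle)/\sqrt2$. Then $\langle\sigma_x\rangle\to1$, while the purity again tends to $1/2$.

At nonzero temperature the ensemble matters. In the canonical ensemble the whole lattice has a definite parity but is in a mixed state, so (3) fails for that choice of $S$. We make no claim for frustrated hopping.

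## V. Conclusion

We have expressed the parity correlations of the repulsive Bose-Hubbard model as signed probabilities of loop events. In the ideal Gibbs state the signs are all positive, and these probabilities are the formulas of Kapit and Mueller. At any repulsion, the unsigned probabilities are controlled by the purity and by the one-body correlation functions. The error in the normal-phase determinant formula is controlled by the two-body violation of Wick's theorem.

The bounds do not fix the sign of $D_{xy}$. An explicit decay rate in the interacting superfluid would also require a separate estimate of the phase quadrature correlations.
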